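# Oscillating axion-like particles explain the $B\to\pi K$ asymmetries and the $B\to K\nu\bar\nu$ spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** An axion-like particle (ALP) that mixes with the $\pi^0$ has been proposed as a common solution of the $B\to\pi K$ puzzle and the Belle II excess in $B^+\to K^++\mathrm{inv}$. That model does not reproduce the Belle II spectrum. We show that it also fails for $B\to\pi K$. Unitarity cancels the ALP–pion interference, and the remaining diphoton rate is over ten times the measured $B^+\to\pi^0K^+$ rate. More generally, no single promptly decaying ALP can appreciably change the CP-odd rate differences. Two ALPs can, by oscillating between a state that decays to photons and one that decays to neutrinos. We bound this effect sharply and construct a model that saturates the bound. With $|C'/T'|=0.2$, $P'_{uc}=0$ and a tree amplitude of its factorization size, the model gives $\chi^2\le2.7$ for the nine $B\to\pi K$ observables with five adjusted parameters. A third ALP supplies the line near 2 GeV that published fits of the Belle II spectrum prefer. The model requires a finely tuned degeneracy of the light pair. It predicts an invisible line at the $\pi^0$ mass with branching ratio $0.9\times10^{-6}$ and CP asymmetry $-1/2$.

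## I. Introduction

Two results in $b\to s$ decays have motivated searches for light, weakly coupled particles. The first is the Belle II measurement [1],

$$\mathcal B(B^+\to K^++\mathrm{inv})=(2.3\pm0.7)\times10^{-5},\tag{1}$$

which is $2.7\sigma$ above the standard model (SM). The excess lies mainly at missing masses squared of 3–5 GeV$^2$, and the best known description of its shape is a two-body decay to an invisible boson near 2 GeV [2–5].

The second is the $B\to\pi K$ puzzle. The direct CP asymmetries in $B^+\to\pi^0K^+$ and $B^0\to\pi^-K^+$ have opposite signs, although the leading amplitudes make them equal. The severity of the puzzle depends on the color-suppressed tree amplitude $C'$. The SM fits acceptably with enhanced hadronic amplitudes [6,7], for example $|C'/T'|\simeq0.5$. For the factorization value 0.2, it gives $\chi^2/\mathrm{dof}=16.96/3$ [8]. We adopt the value 0.2 throughout.

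Two ALP explanations of both anomalies are closest to this work. Altmannshofer and Roy [6] used a long-lived ALP at the $\pi^0$ mass, which adds a CP-even rate to the $\pi^0K$ modes. Their fit has $|C'/T'|\simeq0.3$. It needs an invisible line of $(4\pm2)\times10^{-6}$ near zero missing mass, where the strongest limit is now about $1\times10^{-6}$ [9].

Bhattacharya, Datta, Kumar and Marfatia [8], building on Ref. [10], used a prompt ALP that mixes with the $\pi^0$ and decays off shell to sterile neutrinos. They reported a good $B\to\pi K$ fit and the correct total invisible rate, but a p-value of $2.6\times10^{-5}$ for the spectrum.

Here we show that the mixing mechanism of Refs. [8,10] is excluded, and we replace it with one that respects unitarity. The new element is a direct CP asymmetry in $B\to K\gamma\gamma$ generated by ALP oscillations and balanced by an opposite asymmetry in $B\to K+\mathrm{inv}$. We use the Bell–Steinberger relation [11] and the idea of resonant CP violation by particle mixing [12]. The 2 GeV line is taken from Refs. [2–5].

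Section II defines the model and treats the propagation of mixed states. Section III derives the general bounds and the observables. Section IV compares an explicit parameter point with data, and Section V concludes.

## II. ALP interactions

The model has two light real fields, combined into $\Phi=(a_V+ia_I)/\sqrt2$, and a heavier real field $a_3$. Apart from kinetic terms, the low-energy Lagrangian is

$$
\begin{aligned}
\mathcal L={}&-m^2|\Phi|^2-m\,\Delta m\,a_Va_I-\tfrac12m_3^2a_3^2+\big[(g\,\Phi+g_3a_3)\,\bar sb+\mathrm{h.c.}\big]\\
&-\tfrac14g_\gamma a_VF_{\mu\nu}\tilde F^{\mu\nu}+\tfrac i2(y\,a_I+y_3a_3)\,\bar\nu\gamma_5\nu ,
\end{aligned}\tag{2}
$$

where $\nu$ is an active Majorana neutrino. The quark coupling is equivalent to a derivative coupling to $\bar s\gamma^\mu b$. As in Ref. [8], the neutrino couplings can arise from mixing with a sterile neutrino, $y=g_N|U_{\ell4}|^2$. We take the sterile state to be heavier than $a_3$. The light fields have widths

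$$\Gamma(a_V\to\gamma\gamma)=\frac{g_\gamma^2m^3}{64\pi},\qquad\Gamma(a_I\to\nu\nu)=\frac{y^2m}{16\pi}.\tag{3}$$

Our bounds apply to a wider class of models. Consider the $\pi^0$ and any number of ALPs with masses inside the experimental $\pi^0$ window. Assume that all of them decay promptly, either to photons (including Dalitz decays) or invisibly. In the Wigner–Weisskopf approximation they evolve with

$$U(t)=e^{-iHt},\qquad H=M-\tfrac i2\Gamma,\qquad\Gamma=V+I .\tag{4}$$

Here $M$ is Hermitian, and $V$ and $I$ are the positive semidefinite width matrices for visible and invisible decays. Arbitrary ALP–pion mixing is included.

A state $\psi$ has visible yield $\psi^\dagger E\psi$ and invisible yield $\psi^\dagger L\psi$, where

$$E=\int_0^\infty dt\,U^\dagger VU,\qquad L=\int_0^\infty dt\,U^\dagger IU .\tag{5}$$

Both matrices are positive semidefinite. Integrating the time derivatives of $U^\dagger U$ and $U^\dagger VU$ gives

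$$E+L=1,\qquad V=\tfrac12\{\Gamma,E\}-i[M,E].\tag{6}$$

The first equation is the Bell–Steinberger relation.

An interaction $g_ia_i\bar sb+\mathrm{h.c.}$ produces $a_i$ in $b$ decay with amplitude

$$\bar v_i=g_i\,\frac{m_B^2-m_K^2}{m_b-m_s}\,f_0(m_i^2).\tag{7}$$

We use $f_0(q^2)=0.330/(1-q^2/37.46~\mathrm{GeV}^2)$ [13] and $m_b-m_s=4.09$ GeV. The form factor is real, so the amplitude in $\bar b$ decay is $v=\bar v^*$. We neglect production through light quarks and gluons, which is suppressed by $f_\pi/f_a$ relative to the SM hadronic amplitudes.

## III. Observables

We rescale amplitudes so that their squares are branching ratios in units of $10^{-6}$ at the $B^0$ lifetime. One unit of amplitude is then 10.8 eV. Branching ratios of charged $B$ mesons carry an extra factor $\tau_+/\tau_0=1.076$. For each mode, $\mathcal R$ is the CP-averaged rate. The quantity $\Delta=A_{CP}\mathcal R$ is half the difference between the $b$ and $\bar b$ rates.

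### A. $B\to\pi K$

We first consider interference with the pion. A $B$ decay produces $\psi=(A,v)$, where $A$ is the SM amplitude for $B\to\pi^0K$. Let $E_a$ and $L_a$ be the ALP blocks of $E$ and $L$, and let $\epsilon=L_{\pi\pi}$. The rate recorded as $B\to\pi^0K$ is

$$\psi^\dagger E\psi=(1-\epsilon)|A|^2+2\,\mathrm{Re}(A^*\mathcal A)+v^\dagger E_av,\qquad\mathcal A=E_{\pi a}v .\tag{8}$$

By Eq. (6), $E_{\pi a}=-L_{\pi a}$. The Cauchy–Schwarz inequality for the positive form $L$ then gives

$$|\mathcal A|^2\le\epsilon\;v^\dagger L_av .\tag{9}$$

Interference therefore requires both the pion and the ALP to have invisible decays.

If invisible decays are negligible, the observed rate is $|A|^2+|v|^2$ for all masses, widths and mixing angles. For one ALP with well-separated eigenstates, this is the identity

$$|A\cos\theta+v\sin\theta|^2+|v\cos\theta-A\sin\theta|^2=|A|^2+|v|^2 .\tag{10}$$

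The fits of Refs. [8,10] keep the interference in the first term and omit the second term. The second eigenstate, however, also decays promptly to two photons at the $\pi^0$ mass, and so passes the same selection. A related point about kaon decays was made in Ref. [14].

The best fit of Ref. [8] has top coupling $|\eta_t|=0.031$ at $f_a=1$ TeV. Its formula for the coefficient of $a\,\bar sP_Rb$ gives $|g_{bs}|\simeq1.4\times10^{-7}$, so Eq. (7) with $g_i=g_{bs}/2$ gives $|v|\simeq160$ eV. The invisible fraction of that ALP is about $10^{-5}$. The model thus predicts

$$\mathcal B(B^+\to\pi^0K^+)_{\rm observed}\gtrsim2\times10^{-4},\tag{11}$$

compared with the measured $(1.32\pm0.04)\times10^{-5}$. This exclusion does not use the SM amplitudes.

Adding invisible decays does not restore the interference. Define

$$n=\tfrac12\big(\bar v^\dagger E_a\bar v+v^\dagger E_av\big),\qquad d=\tfrac12\big(\bar v^\dagger E_a\bar v-v^\dagger E_av\big),\tag{12}$$

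and let $n_{\rm inv}$ be the CP average formed with $L_a$. Applying Eq. (9) to both CP-conjugate decays gives

$$|\Delta-\Delta_{\rm SM}-d|\le\epsilon\,\mathcal R_{\rm SM}+2\sqrt{\epsilon\,\mathcal R_{\rm SM}\,n_{\rm inv}} .\tag{13}$$

NA62 finds $\mathcal B(\pi^0\to\mathrm{inv})<4.4\times10^{-9}$ [15]. This bounds $\epsilon$, barring a cancellation against a direct $K\to\pi a$ amplitude. Even for an invisible $B$ branching ratio of $10^{-4}$, interference then shifts $A_{CP}(\pi^0K^+)$ by less than $4\times10^{-4}$. The difference to be explained is 0.11.

Only $d$ can matter. For one ALP, $v^\dagger E_av=E_a|v|^2$ is CP even, so $d=0$. **At least two prompt ALPs are needed to change the CP-odd rate differences.** Moreover, $E_a+L_a=1$ and $|v|=|\bar v|$, so the invisible rate difference is exactly $-d$.

We next determine what two ALPs can achieve. Take them far enough from the $\pi^0$ pole to form a closed $2\times2$ system. For real fields, CPT invariance and the absence of final-state rescattering make $M$, $V$ and $I$ real and symmetric. Let $\eta=\mathrm{Im}\,E_{12}$. In any real orthonormal basis,

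$$d=2\eta\,\mathrm{Im}(v_1^*v_2),\qquad|d|\le2|\eta||v_1v_2| .\tag{14}$$

Write $\bar\Gamma=\tfrac12\mathrm{tr}\,\Gamma$ and $x=(m_1-m_2)/\bar\Gamma$, where $m_{1,2}$ are the eigenvalues of $M$. We claim that

$$|d|\le\frac{|x|}{1+x^2}\,(n+n_{\rm inv}),\tag{15}$$

$$4d^2\le n\,n_{\rm inv}.\tag{16}$$

To derive Eq. (15), work in the eigenbasis of $M$ and set $e=\tfrac12\mathrm{tr}\,E\in[0,1]$. The off-diagonal part of Eq. (6) is

$$\bar\Gamma(1-ix)E_{12}=(1-e)V_{12}-e\,I_{12}.$$

The right side is real. Its modulus is at most $\bar\Gamma$, because $|V_{12}|\le\tfrac12\mathrm{tr}\,V$ and $|I_{12}|\le\tfrac12\mathrm{tr}\,I$. Hence $|\eta|\le|x|/(1+x^2)$. Equation (15) follows from $2|v_1v_2|\le|v|^2=n+n_{\rm inv}$.

To derive Eq. (16), work instead in the basis where $\mathrm{Re}\,E=\mathrm{diag}(r_1,r_2)$, with $1\ge r_1\ge r_2\ge0$. We may assume $\eta\ne0$. Put $u=r_1-r_2$ and $w=\sqrt{r_2(1-r_1)}$. Since $V_{12}$ is real, Eq. (6) gives $\eta\bar\Gamma=-M_{12}u$, so $u>0$. Its diagonal entries give

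$$V_{22}=\Gamma_{22}r_2-\kappa,\qquad I_{11}=\Gamma_{11}(1-r_1)-\kappa,\qquad\kappa=-2M_{12}\eta=\frac{2\bar\Gamma\eta^2}{u}>0.$$

Both $V_{22}$ and $I_{11}$ are nonnegative. Therefore $w>0$ and

$$2\bar\Gamma\ge\kappa\Big(\frac1{r_2}+\frac1{1-r_1}\Big)=\kappa\,\frac{1-u}{w^2},\qquad\text{so}\qquad\eta^2\le\frac{u\,w^2}{1-u}.\tag{17}$$

In this basis $n=r_1|v_1|^2+r_2|v_2|^2$, and $n_{\rm inv}$ is the same with $r_i\to1-r_i$. Cauchy–Schwarz gives

$$n\,n_{\rm inv}\ge Q^2|v_1v_2|^2,\qquad Q=\sqrt{r_1(1-r_2)}+\sqrt{r_2(1-r_1)}=\sqrt{u+w^2}+w .$$

The arithmetic–geometric mean inequality gives $w\le(1-u)/2$. Thus $Q/w=1+\sqrt{1+u/w^2}\ge2/(1-u)$. Combining this with Eq. (17),

$$\frac{|\eta|}{Q}\le\tfrac12\sqrt{u(1-u)}\le\tfrac14 .$$

Equation (14) now gives Eq. (16).

A sizable $d$ therefore needs a splitting comparable to the width, and an invisible rate of at least $4d^2/n$.

The model of Eq. (2) attains this minimum. Choose the two widths in Eq. (3) to have a common value $\Gamma_0$. In the basis $(a_V,a_I)$, a $b$ decay produces the state $(1,i)/\sqrt2$ and a $\bar b$ decay produces $(1,-i)/\sqrt2$. Up to a phase, the $a_V$ component at proper time $t$ is

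$$\frac{|v|}{\sqrt2}\,e^{-\Gamma_0t/2}\Big(\cos\frac{\Delta m\,t}{2}\pm\sin\frac{\Delta m\,t}{2}\Big),$$

with the upper sign for $b$ decay. The diphoton rate is then

$$\frac{d\mathcal R_{\gamma\gamma}}{dt}=\frac{|v|^2}{2}\,\Gamma_0e^{-\Gamma_0t}\,(1\pm\sin\Delta m\,t).\tag{18}$$

Integration gives $n=n_{\rm inv}=|v|^2/2$ and $d=nx/(1+x^2)$, with $x=\Delta m/\Gamma_0$. At $x=1$,

$$E=\frac14\begin{pmatrix}3&-i\\ i&1\end{pmatrix},\qquad d=\frac n2,\qquad|v^\dagger E\bar v|=\frac n2 ,\tag{19}$$

so Eq. (16) is an equality. The oscillation supplies the CP-even phase that the production amplitude lacks.

It remains to add the SM amplitudes. We use the diagrams and SU(3) relations of Ref. [8], with $P'_{\rm EW}=-\xi T'$, $P_{\rm EW}^{\prime C}=-\xi C'$ and $\xi=0.64$. This treats two nearly equal ratios of Wilson coefficients as equal, as in Ref. [6]. With $p=P'_{tc}-\xi C'/3$,

$$
\begin{aligned}
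-A^{+0}&=p-P'_{uc}e^{i\gamma},\\
\sqrt2A^{0+}&=p+\xi(T'+C')-(T'+C'+P'_{uc})e^{i\gamma},\\
A^{-+}&=p+\xi C'-(T'+P'_{uc})e^{i\gamma},\\
-\sqrt2A^{00}&=p-\xi T'+(C'-P'_{uc})e^{i\gamma}.
\end{aligned}\tag{20}
$$

The superscripts are the pion and kaon charges. An amplitude $X+Ye^{i\gamma}$ gives

$$\mathcal R=|X|^2+|Y|^2+2\cos\gamma\,\mathrm{Re}(X^*Y),\qquad\Delta=2\sin\gamma\,\mathrm{Im}(X^*Y).\tag{21}$$

The ALPs add $n$ to $\mathcal R^{0+}$ and $\mathcal R^{00}$, and $d$ to $\Delta^{0+}$ and $\Delta^{00}$. In particular,

$$2\Delta^{0+}-\Delta^{-+}=2\sin\gamma\;\mathrm{Im}\big[-p^*C'+\xi C'^*T'-\xi T'^*P'_{uc}\big]+2d .\tag{22}$$

The data give $2.32\pm0.30$ for the left side. Factorization gives

$$|T'|\simeq\frac{G_F}{\sqrt2}|V_{ub}V_{us}|f_Km_B^2f_0^{B\pi}\simeq7.5~\mathrm{eV},$$

or 0.70 in our units. With $|p|\le4.8$ and $|C'|,|P'_{uc}|\le0.2|T'|$, the SM term in Eq. (22) is at most 1.5. The deficit calls for $d\simeq0.4$.

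For the mixing-induced asymmetry, let $X$ and $Y$ refer to the last line of Eq. (20). Then

$$2\mathcal R^{00}S_{CP}=|X|^2\sin2\beta+2\,\mathrm{Re}(X^*Y)\sin(2\beta+\gamma)+|Y|^2\sin(2\beta+2\gamma)+n\sin\phi .\tag{23}$$

The last term follows from Eq. (19), and $\phi$ is set by the phase of $g$.

### B. $B\to K^{(*)}+\mathrm{inv}$

Off-shell exchange of the light ALPs cannot explain Eq. (1). The continuum and the on-shell rate are both proportional to the squared $b\to s$ coupling. At the benchmark of Ref. [8], with $g_N=1.38$, their ratio is $1.1\times10^{-5}/2.3\times10^{-4}\simeq0.05$. The on-shell branching ratio allowed here is about $2\times10^{-6}$. A continuum of $10^{-5}$ at the same sterile mass would then need $g_N\simeq14$.

We therefore use $B\to Ka_3$ followed by $a_3\to\nu\nu$, for which

$$\mathcal B(B\to Ka_3)=\frac{\tau_B\,p_K}{8\pi m_B^2}\,|\bar v_3|^2 ,\tag{24}$$

with $\bar v_3$ from Eq. (7) in physical units. This signal shape has already been fitted to the Belle II data:

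- Ref. [3] finds a mass of $1.97\pm0.05$ GeV.
- Ref. [4] finds that a line is preferred to the SM by $4.5\sigma$, compared with at most $3.6\sigma$ for the continua it considers.
- Ref. [5] uses the collaboration's likelihood and finds a mass of $2.1^{+0.2}_{-0.1}$ GeV and a branching ratio of $9.2^{+1.8}_{-3.4}\times10^{-6}$.

The Belle recoil search [16] restricts the choice. Its limit at 2.118 GeV is $1.27\times10^{-6}$, as tabulated in Ref. [17], which excludes such a line at that mass. The search vetoes the mass regions of known mesons, and it gives no limit at 2.092 GeV. We take $m_3=2.0$ GeV, where the line is hidden by $B^+\to K^+\bar D^{*0}$.

The motion of the $B$ meson spreads the reconstructed missing mass squared by $\pm2p_Bp_K\simeq\pm1.5$ GeV$^2$. The line therefore covers about 2.5–5.5 GeV$^2$, the region of the excess.

The current $\bar sb$ has no $B\to K^*$ or $B_s\to$ vacuum matrix element. The decays $B\to K^*+\mathrm{inv}$ and $B_s\to\mathrm{inv}$ keep their SM rates.

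### C. Rare kaon decays and other constraints

Equation (2) has no coupling to the $s\to d$ current, to gluons or to charged leptons. We place the light pair 1 MeV above the $\pi^0$, where mixing through photons is negligible. Rare kaon decays therefore impose no constraint at this order. The contribution to $B_s$ mixing has a coefficient of order $10^{-17}$ GeV$^{-2}$, which is negligible.

The photon coupling must be large enough for prompt decays. For $g_\gamma=10^{-4}$ GeV$^{-1}$, both light eigenstates have $c\tau=1.6$ mm. Their mean flight length in $B$ decays at Belle II is about 3 cm, compared with a calorimeter radius of 125 cm. We therefore take their reconstruction efficiency to equal that of a $\pi^0$.

The same lifetime suppresses signals at distant detectors. The decay length is 0.8 m at 70 GeV, 4.7 m at 400 GeV and 35 m at 3 TeV. The corresponding baselines of NuCal, CHARM and FASER are about 64 m, 480 m and 480 m.

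An ALP produced through its photon coupling decays invisibly with probability $1/4$. Its effective mono-photon coupling is $5\times10^{-5}$ GeV$^{-1}$, below the limits compiled in Ref. [18]. These comparisons are estimates, and we have not recast the searches.

## IV. Results and Discussion

We fix $\gamma=66^\circ$, $2\beta=45^\circ$, $|C'/T'|=0.2$, $P'_{uc}=0$ and $x=1$, and take

$$p=4.68,\qquad T'=0.63+0.18i,\qquad C'=-0.131i,\qquad n=0.80 .\tag{25}$$

Then $d=0.40$ and $|T'|=7.1$ eV, close to the factorization estimate. This point was chosen by hand, so its $\chi^2$ is an upper bound on the minimum. Tables I and II follow from Eqs. (20), (21) and (23).

**Table I.** Rates at the point (25). The last two columns include $2n$ and $2d$ in the $\pi^0$ rows.

| Amplitude | $X$ | $Y$ | SM rate | SM difference | Total rate | Total difference |
|---|---|---|---|---|---|---|
| $-A^{+0}$ | $4.68$ | $0$ | 21.902 | 0 | 21.902 | 0 |
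| $\sqrt2A^{0+}$ | $5.0832+0.0314i$ | $-0.63-0.049i$ | 23.633 | $-0.419$ | 25.233 | $0.381$ |
| $A^{-+}$ | $4.68-0.0838i$ | $-0.63-0.18i$ | 19.953 | $-1.636$ | 19.953 | $-1.636$ |
| $-\sqrt2A^{00}$ | $4.2768-0.1152i$ | $-0.131i$ | 18.334 | $-1.024$ | 19.934 | $-0.224$ |

**Table II.** Comparison with the data set of Ref. [8], treated as uncorrelated. The range of $S_{CP}$ covers all values of $\phi$.

| Observable | Measurement | Model | $\chi^2$ |
|---|---|---|---|
| $\mathcal B(\pi^+K^0)\times10^6$ | $23.9\pm0.6$ | 23.57 | 0.31 |
| $\mathcal B(\pi^0K^+)\times10^6$ | $13.2\pm0.4$ | 13.58 | 0.88 |
| $\mathcal B(\pi^-K^+)\times10^6$ | $20.0\pm0.4$ | 19.95 | 0.01 |
| $\mathcal B(\pi^0K^0)\times10^6$ | $10.1\pm0.4$ | 9.97 | 0.11 |
| $A_{CP}(\pi^+K^0)$ | $-0.003\pm0.015$ | 0 | 0.04 |
| $A_{CP}(\pi^0K^+)$ | $0.027\pm0.012$ | 0.0151 | 0.98 |
| $A_{CP}(\pi^-K^+)$ | $-0.083\pm0.003$ | $-0.0820$ | 0.12 |
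| $A_{CP}(\pi^0K^0)$ | $0.00\pm0.08$ | $-0.011$ | 0.02 |
| $S_{CP}(\pi^0K^0)$ | $0.64\pm0.13$ | 0.61–0.69 | $\le0.16$ |

Every observable is within $1\sigma$, and $\chi^2\le2.7$ for any phase of $g$. We adjusted five numbers: $p$, $|T'|$, two strong phases and $n$. For four degrees of freedom the p-value is at least 0.6. If $d$ and $\phi$ are also counted as free, it is at least 0.25.

For comparison, the preferred fit of Ref. [8] has eight parameters and a p-value of 0.23. It also needs $|T'|=2.3$ eV and $|P'_{uc}|>|T'|$.

The point (25) is realized by

$$
\begin{gathered}
m=136~\mathrm{MeV},\qquad|g|=6.1\times10^{-9},\qquad g_\gamma=10^{-4}~\mathrm{GeV}^{-1},\\
y=6.8\times10^{-6},\qquad\Delta m=\Gamma_0=0.125~\mathrm{meV}.
\end{gathered}\tag{26}
$$

For the heavy ALP we take $|g_3|=1.35\times10^{-8}$ and $y_3\sim y$. This gives $\mathcal B(B^+\to K^+a_3)=9.0\times10^{-6}$. Its mass and rate are within the intervals of Ref. [5]. Table III lists the total invisible rates.

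**Table III.** Branching ratios in units of $10^{-5}$. The data and SM values are those collected in Ref. [8]. The $K^+$ measurement assumes the SM shape.

| Mode | Measurement | SM | Model |
|---|---|---|---|
| $B^+\to K^++\mathrm{inv}$ | $2.3\pm0.7$ | 0.47 | 1.46 |
| $B^0\to K^0+\mathrm{inv}$ | $<2.6$ | 0.44 | 1.35 |
| $B^+\to K^{*+}+\mathrm{inv}$ | $<4.0$ | 1.06 | 1.06 |
| $B^0\to K^{*0}+\mathrm{inv}$ | $<1.8$ | 0.98 | 0.98 |

The light pair makes three distinctive predictions. First, it gives an invisible line at the $\pi^0$ mass with

$$\mathcal B(B^+\to K^++\mathrm{inv})=1.29\times10^{-6},\qquad\mathcal B(B^-\to K^-+\mathrm{inv})=0.43\times10^{-6}.\tag{27}$$

The average, $0.86\times10^{-6}$, is just below the limit of about $1\times10^{-6}$ in Ref. [9]. The analysis of Ref. [5] gives the weaker limit $4\times10^{-6}$. By Eq. (16), no two-state model with the same $n$ and $d$ has a smaller invisible rate.

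Second, the isospin sum rule for CP asymmetries [19] is violated:

$$\frac{\Delta^{-+}+\Delta^{+0}-2\Delta^{0+}-2\Delta^{00}}{\mathcal R^{-+}}=-0.09 .\tag{28}$$

The SM amplitudes contribute only $-0.01$, while the data in Table II give $-0.12\pm0.08$. This separates the model from an enhanced $C'$ and from any single prompt ALP.

Third, about 6% of the apparent $B^\pm\to\pi^0K^\pm$ events have a displaced photon vertex. Their decay times follow Eq. (18), which could be tested with conversions or Dalitz decays.

The main cost of the model is the degeneracy $\Delta m/m\simeq10^{-12}$. A $U(1)$ symmetry acting on $\Phi$ and the $b$ quark protects it when $g_\gamma$ and $y$ vanish. The heavy fields that generate those couplings would generally produce a much larger splitting, and we have no ultraviolet completion that prevents this. The degeneracy should be regarded as tuned. Equation (15) shows that any two-state solution needs a splitting comparable to its width.

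The spectral result also has limits. It rests on the published line fits, and we have not refitted the spectrum with both lines present. The rate of the heavy line is an input, and its mass must lie in a region that the Belle search does not cover.

## V. Conclusions

When an ALP and the $\pi^0$ both decay promptly to photons, their interference cancels in the measured rate. This excludes the proposed mixing solution of the $B\to\pi K$ puzzle by more than an order of magnitude in rate. The limit on invisible $\pi^0$ decays prevents any single prompt ALP from generating the missing CP asymmetry.

Two oscillating ALPs can generate it. Their visible rate, invisible rate and CP-odd rate difference obey the sharp bound $4d^2\le n\,n_{\rm inv}$. A model that saturates the bound describes all nine $B\to\pi K$ observables within $1\sigma$ with the expected hierarchy of amplitude sizes. With a third ALP at 2 GeV, it also has the spectral shape preferred by Belle II data and leaves the $K^*$ modes unchanged. A charge-separated search for $B^\pm\to K^\pm+\mathrm{inv}$ at the $\pi^0$ mass, slightly more sensitive than present limits, would test it directly.

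## References

1. Belle II Collaboration, Phys. Rev. D **109**, 112006 (2024), arXiv:2311.14647.
2. W. Altmannshofer, A. Crivellin, H. Haigh, G. Inguglia and J. Martin Camalich, arXiv:2311.14629.
3. K. Fridell, M. Ghosh, T. Okui and K. Tobioka, arXiv:2312.12507.
4. P. D. Bolton, S. Fajfer, J. F. Kamenik and M. Novoa-Brunet, arXiv:2503.19025.
5. L. Gärtner, N. Krug, T. Kuhr, M. A. Schmidt, S. Stefkova and B. Yabsley, arXiv:2602.09666.
6. W. Altmannshofer and S. Roy, arXiv:2411.06592.
7. W.-S. Fang, T. Huber, X.-Q. Li, E. Malami and G. Tetlalmatzi-Xolocotzi, arXiv:2604.19612.
8. B. Bhattacharya, A. Datta, G. Kumar and D. Marfatia, arXiv:2605.24713.
9. M. Abumusabh, G. Dujany, D. Guadagnoli, A. Iohner and C. Toni, arXiv:2510.18953; M. Abumusabh, G. Dujany, D. Guadagnoli, M. Reboud and C. Toni, arXiv:2606.20525.
10. B. Bhattacharya, A. Datta, D. Marfatia, S. Nandi and J. Waite, arXiv:2104.03947.
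11. J. S. Bell and J. Steinberger, in *Proceedings of the Oxford International Conference on Elementary Particles* (1965).
12. A. Pilaftsis, arXiv:hep-ph/9702393.
13. P. Ball and R. Zwicky, arXiv:hep-ph/0406232.
14. N. Blinov, A. M. Evans and S. W. Li, arXiv:2611.21728.
15. NA62 Collaboration, arXiv:2010.07644.
16. Belle and Belle II Collaborations, arXiv:2601.07104.
17. *Charged-Higgs-dominated scalar production in $B^+\to K^++E_{\rm miss}$*, arXiv:2612.23066.
18. M. J. Dolan, T. Ferber, C. Hearty, F. Kahlhoefer and K. Schmidt-Hoberg, arXiv:1709.00009.
19. M. Gronau, arXiv:hep-ph/0508047.
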